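\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\textup{GL}}
\newcommand{\U}{\textup{U}}
\newcommand{\SU}{\textup{SU}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\title{Separating polynomials in unitary groups\\ from a first-order expansion}
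\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Blasiak, Cohn, Grochow, Pratt, and Umans (ITCS '25) showed how to obtain matrix
multiplication algorithms from infinite groups. Their main construction
produces three subsets of a unitary group of $n\times n$ matrices, each of size
$q^{n^2/4-O(n)}$, with the Triple Product Property and with border-separating
polynomials of degree $O(q)$. The proof combines invariant theory, a
second-order expansion, and a general splitting lemma.

We give a proof that uses only a basis of the Lie algebra and the expansion
$\exp(\eps A)=I+\eps A+O(\eps^2)$. It works for every $n$ and every signature,
and it gives larger sets, of size $q^{\lfloor (n^2-1)/3\rfloor}$. Separately, we
give a short proof for the particular ``half-dimensional'' sets of the original
construction, based on one commutator identity. As with the original
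construction, no bound on the exponent of matrix multiplication results.
\end{abstract}

\section{Introduction}

The exponent $\omega$ of matrix multiplication is the infimum of the numbers
$\tau$ for which $O(n^\tau)$ arithmetic operations suffice to multiply two
complex $n\times n$ matrices. Strassen \cite{Str69} proved that $\omega<2.81$,
and a recent preprint \cite{Ope26} proves that $\omega\le 9/4$. It is
conjectured that $\omega=2$.

Cohn and Umans \cite{CU03} related this conjecture to group theory. Subsets
$X,Y,Z$ of a group satisfy the \emph{triple product property} (TPP)
if\footnote{The TPP is also commonly written with $xx'^{-1}$ in place of
$x^{-1}x'$, and likewise for $y$ and $z$. All the sets we construct are closed
under inversion, so they satisfy both versions.}
\[
x^{-1}x'\,y^{-1}y'\,z^{-1}z'=1\quad\Longrightarrow\quad x=x',\ y=y',\ z=z'
\]
for all $x,x'\in X$, $y,y'\in Y$, and $z,z'\in Z$. In a finite group, such a
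triple reduces one matrix product to several others, one for each irreducible
representation. Triples in Lie groups were studied in \cite{CU03,BCGPU23} as an
analogy, and Blasiak, Cohn, Grochow, Pratt, and Umans \cite{BCGPU25} showed that
they too yield algorithms. The extra ingredient is a set of \emph{separating
polynomials}, which pick out each element $xz^{-1}$ from $XY^{-1}YZ^{-1}$. The
aim is to have large sets and polynomials of low degree. The main construction
of that paper gives the following.

\begin{theorem}[{\cite[Section 1.3 and Theorem 3.1]{BCGPU25}}]\label{thm:original}
For all $n$ and $q$, the group $\U_n$ contains three sets of size at least
$q^{n^2/4-n/4}$ that satisfy the TPP and have border-separating polynomials of
degree $O(q)$. For even $n$, the group $\SU_{n/2,n/2}$ contains such sets of
size at least $q^{n^2/4-n/2}$.
\end{theorem}

The first sentence is the statement in the introduction of \cite{BCGPU25}, and
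the second is the form proved in its Section~3. Here, as there, constants in
$O(q)$ may depend on $n$, and the elements of the sets depend on a small
parameter $\eps$ (see Definition~\ref{def:sep}). We know of no other proof in
the literature.

\subsection{First main contribution: a proof by linear algebra}

We prove both sentences at once, with larger sets.

\begin{maintheorem}[Summary of Theorem~\ref{thm:linear}]\label{thm:A}
For all $n,q\ge1$ and $0\le r\le n$, the group $\SU_{r,n-r}$ contains three sets
of size $q^{\lfloor(n^2-1)/3\rfloor}$ that satisfy the TPP and have
border-separating polynomials of degree less than $2n^2q$.
\end{maintheorem}

This implies Theorem~\ref{thm:original}, because $\SU_{n,0}\subseteq\U_n$ and
\begin{equation}\label{eq:k}
\lfloor (n^2-1)/3\rfloor\ \ge\ (n^2-n)/3\ \ge\ (n^2-n)/4 .
\end{equation}
(For the first inequality, check $n=1,2$ directly and use
$3\lfloor (n^2-1)/3\rfloor\ge n^2-3$ for $n\ge3$.)

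The proof begins with an observation from \cite[Section 1.3]{BCGPU25}: for
elements of the form $\exp(\eps A)$, the product $xy^{-1}y'z^{-1}$ is
\[
I+\eps(A-B+B'-C)+O(\eps^2),
\]
and a polynomial can read the linear term by dividing by $\eps$. In
\cite{BCGPU25}, the matrices $A$, $B$, $C$ come from three subspaces of nearly
half the dimension of the group, so the summands cannot be recovered from the
sum. That is the reason for the invariant theory there. However, the finite sets
of that construction use only about $\sqrt q$ points in each real direction.
Using $q$ points in each direction, we can make do with subspaces of one third
the dimension. These can be taken independent, and then linear forms recover
the summands.

The result is an infinitesimal version of the simplest example of Cohn and Umans
\cite[Section 2]{CU03}, the three factors of a product of three cyclic groups.
The interpolation step is the one used for $X$ and $Z$ in
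\cite[Lemma 2.11]{BCGPU25}. What we add is that it can treat $Y$ as well, and
that nothing more is then needed.

\subsection{Second main contribution: the half-dimensional sets}

The full statement of \cite[Theorem 3.1]{BCGPU25} also names the sets: they lie
in three particular submanifolds of $\SU_{n/2,n/2}$, and the middle one is
separated by an invariant polynomial. This refinement is not needed for
Theorem~\ref{thm:original}, but it too has a short proof.

\begin{maintheorem}[Summary of Theorem~\ref{thm:half}]\label{thm:B}
Let $n$ be even. The three submanifolds of \cite[Theorem 3.1]{BCGPU25} contain
sets of sizes at least $q^{n^2/2-n}$, $q^{n^2/4-n/2}$, and $q^{n^2/2-n}$ that
satisfy the TPP and have border-separating polynomials of degree $O(q)$.
\end{maintheorem}

Here we keep the design of \cite{BCGPU25}, including its choice of invariant.
The simplification is that on unitary matrices the invariant is exactly the
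squared norm of a commutator. This one-line identity replaces the trace
inequality and the second-order computation of \cite[Section 3.2]{BCGPU25}.

\subsection{Paper outline}

Section~\ref{sec:linear} is the complete proof of Theorem~\ref{thm:A}, and hence
of Theorem~\ref{thm:original}. Section~\ref{sec:half} proves
Theorem~\ref{thm:B}, and Section~\ref{sec:conclusion} discusses what remains
open. Appendix~\ref{app} gives brief proofs of the two general theorems of
\cite{BCGPU25} that turn separating polynomials into bounds on $\omega$; the
constructions do not depend on it. No proof below relies on a result of
\cite{BCGPU25}.

\section{Separating polynomials of degree $O(q)$}\label{sec:linear}

\subsection{Border-separating polynomials and the TPP}

A \emph{family} in a matrix group $G$ is an analytic map $\eps\mapsto x(\eps)\in
G$ on an interval $(0,\alpha)$. We omit $\eps$ from the notation and shrink
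$\alpha$ when convenient. Sets of families satisfy the TPP if their values do
for each $\eps$. The notation $O(\eps)$ refers to $\eps\to0$ with $n$ and $q$
fixed.

\begin{definition}[{\cite[Definition 2.5]{BCGPU25}}]\label{def:sep}
Let $X,Y,Z$ be finite sets of families. Polynomials $f_{x,z}$, for $x\in X$ and
$z\in Z$, are \emph{border-separating} if $f_{x,z}$ equals $1+O(\eps)$ at
$xz^{-1}$ and $O(\eps)$ at every other element of $XY^{-1}YZ^{-1}$. They are
polynomials in the $n^2$ complex matrix entries (not their conjugates), with
coefficients that are analytic functions of $\eps\in(0,\alpha)$.
\end{definition}

A single identity verifies both this condition and the TPP. We write $[\,\cdot\,]$
for the indicator of a statement.

\begin{lemma}\label{lem:criterion}
Let $x_a,y_b,z_c$ be families indexed by nonempty finite sets, and let $f_{a,c}$
be polynomials such that, for all indices,
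\begin{equation}\label{eq:criterion}
f_{a,c}\big(x_{a'}\,y_b^{-1}y_{b'}\,z_{c'}^{-1}\big)=[a=a',\ b=b',\ c=c']+O(\eps).
\end{equation}
Then for all small $\eps$, each of the three indexings is injective, the three
sets satisfy the TPP, and the $f_{a,c}$ are border-separating.
\end{lemma}

\begin{proof}
Take $\eps$ so small that every error term has absolute value less than $1/2$.
Since $x_az_c^{-1}=x_ay_b^{-1}y_bz_c^{-1}$, comparing values of $f_{a,c}$ shows
that $x_{a'}y_b^{-1}y_{b'}z_{c'}^{-1}=x_az_c^{-1}$ only if $a=a'$, $b=b'$, and
$c=c'$. Letting one pair of indices differ gives injectivity, and moving
$x_a$ and $z_c$ to the left side gives the TPP. Definition~\ref{def:sep} is then
just \eqref{eq:criterion}.
\end{proof}

\subsection{The construction}\label{sec:linear-construction}

Let $Q=\diag(I_r,-I_{n-r})$, and let
\[
G=\SU_{r,n-r}=\{M: M^*QM=Q,\ \det M=1\},\qquad
\g=\{A: A^*Q=-QA,\ \tr A=0\}.
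\]
The Lie algebra $\g$ has real dimension $n^2-1$, and $\exp(\eps A)\in G$ for all
$A\in\g$ and real $\eps$. If both $A$ and $iA$ lie in $\g$, then $A^*Q$ equals
both $-QA$ and $QA$, so $A=0$. Consequently,
\begin{equation}\label{eq:real}
\text{elements of $\g$ that are independent over $\R$ are independent over $\C$.}
\end{equation}

Put $k=\lfloor(n^2-1)/3\rfloor$ and choose independent
$E_1,\dots,E_{3k}\in\g$. By \eqref{eq:real}, there are complex linear forms
$\ell_1,\dots,\ell_{3k}$ in the matrix entries with $\ell_i(E_j)=[i=j]$. Let
\[
\Omega=\Big\{j-\frac{q+1}{2}: j=1,\dots,q\Big\}\qquad\text{and}\qquad
\delta(t)=\prod_{j=1}^{q-1}\Big(1-\frac{t^2}{j^2}\Big).
\]
Then $\delta(u-v)=[u=v]$ for all $u,v\in\Omega$.

\begin{theorem}\label{thm:linear}
For $a,b,c\in\Omega^k$, define
\[
x_a=\exp\Big(\eps\sum_{i=1}^k a_iE_i\Big),\quad
y_b=\exp\Big(\eps\sum_{i=1}^k b_iE_{k+i}\Big),\quad
z_c=\exp\Big(\eps\sum_{i=1}^k c_iE_{2k+i}\Big).
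\]
The sets $\{x_a\},\{y_b\},\{z_c\}\subseteq G$ have size $q^k$ and satisfy the
TPP. The polynomials
\[
f_{a,c}(M)=\prod_{i=1}^{3k}\delta\Big(\frac{\ell_i(M-x_az_c^{-1})}{\eps}\Big)
\]
are border-separating and have degree $6k(q-1)<2n^2q$.
\end{theorem}

\begin{proof}
Let $M=x_{a'}y_b^{-1}y_{b'}z_{c'}^{-1}$. Since $\exp(\eps A)=I+\eps A+O(\eps^2)$,
\[
\frac{M-x_az_c^{-1}}{\eps}
=\sum_{i=1}^k\Big((a'_i-a_i)E_i+(b'_i-b_i)E_{k+i}+(c_i-c'_i)E_{2k+i}\Big)+O(\eps).
\]
Neither $\delta$ nor the $\ell_i$ depend on $\eps$, so
\[
f_{a,c}(M)=\prod_{i=1}^k\delta(a'_i-a_i)\,\delta(b'_i-b_i)\,\delta(c_i-c'_i)+O(\eps).
\]
This is \eqref{eq:criterion}, and Lemma~\ref{lem:criterion} applies.
\end{proof}

This completes the proof of Theorems~\ref{thm:A} and~\ref{thm:original}.

\begin{remark}
Applying Theorem~\ref{thm:linear} with $\lceil q^{3/4}\rceil$ in place of $q$
and using \eqref{eq:k}, we obtain the sizes in Theorem~\ref{thm:original} with
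degree only $O(q^{3/4})$. Thus degree $O(q)$ is not tight at those sizes,
contrary to a comment in \cite[Section 1.3]{BCGPU25}. The dimension of $\U_n$
that matters here is its real dimension $n^2$, of which $n^2/4$ is a quarter
rather than a half.
\end{remark}

\section{The half-dimensional construction}\label{sec:half}

\subsection{The construction}

Let $n=2m$ and $G=\SU_{m,m}$, and keep $Q$, $\g$, $\Omega$, and $\delta$ from
Section~\ref{sec:linear-construction}. The matrix $D$ of \cite[Section
3.1]{BCGPU25} can be defined by its eigenvectors:
\[
D(e_j\pm e_{n+1-j})=(n+1-j)^{\pm1}(e_j\pm e_{n+1-j})\qquad(1\le j\le m).
\]
It is rational and symmetric, with distinct positive eigenvalues and determinant
$1$. Since $Q$ swaps the two eigenvectors in each pair, $QDQ=D^{-1}$, and so
$D\in G$.

Let $S\subseteq\g$ be the space of skew-Hermitian matrices that are block
diagonal, with two $m\times m$ blocks, and have zero diagonal. Such a matrix has
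$d=n^2/4-n/2$ free complex entries above the diagonal. Using their real and
imaginary parts as coordinates gives a real linear isomorphism
$A\colon\R^{2d}\to S$. The three submanifolds of Theorem~\ref{thm:B} are
\[
D^{-1}\exp(\eps S)D,\qquad \exp(\eps S),\qquad D\exp(\eps S)D^{-1}.
\]
Let $\Gamma$ be the set of integers of absolute value at most
$\lceil\sqrt q/2\rceil$, so that $|\Gamma|\ge\sqrt q$.

\begin{theorem}\label{thm:half}
For $a,c\in\Omega^{2d}$ and $b\in\Gamma^{2d}$, define
\[
x_a=D^{-1}\exp(\eps A(a))D,\qquad y_b=\exp(\eps A(b)),\qquad
z_c=D\exp(\eps A(c))D^{-1}.
\]
The sets $\{x_a\},\{y_b\},\{z_c\}\subseteq G$ have sizes $q^{2d}$,
$|\Gamma|^{2d}\ge q^d$, and $q^{2d}$. They satisfy the TPP and have
border-separating polynomials of degree $O(q)$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:half}}

We use the following fact twice.

\begin{lemma}\label{lem:commute}
If $B\in S$ commutes with $D^t$ for some integer $t\ge1$, then $B=0$.
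\end{lemma}

\begin{proof}
Since $D^t$ has distinct eigenvalues, $B$ preserves each of its eigenlines, and
hence each plane spanned by $e_j$ and $e_{n+1-j}$. Thus $B$ is supported on the
diagonal and the antidiagonal, where all elements of $S$ vanish.
\end{proof}

Throughout, let $M=x_{a'}y_b^{-1}y_{b'}z_{c'}^{-1}$. We first separate $b$ from
$b'$, then separate the outer indices, and finally multiply the two polynomials.

\medskip
\textbf{Step 1: the middle set.}
Define a polynomial of degree at most $n$ by
\[
\varphi(W)=2\tr(D^4)-2\tr\big(Q\adj(DWD)\,Q\,DWD\big),
\]
where $\adj$ denotes the adjugate. Multiplying $W$ on the left by
$D^{-1}K_1D$ and on the right by $DK_2D^{-1}$ replaces $DWD$ with $K_1(DWD)K_2$.
If $K_1$ and $K_2$ commute with $Q$ and have determinant $1$, as the elements of
$\exp(S)$ do, then $\varphi$ is unchanged. Hence $\varphi(M)=\varphi(K)$, where
$K=y_b^{-1}y_{b'}$.

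Every $N\in G$ satisfies $Q\adj(N)Q=N^*$. Taking $N=DKD$ and using that $K$ is
unitary, we get the identity
\begin{equation}\label{eq:commutator}
\varphi(K)=2\tr(D^4)-2\tr(K^*D^2KD^2)=\|D^2K-KD^2\|^2,
\end{equation}
where $\|\cdot\|$ is the Frobenius norm. Now $K=I+\eps B+O(\eps^2)$ with
$B=A(b'-b)$. Fix a positive integer $h$ such that $hD^2$ has integer entries.
Then
\[
h^2\varphi(M)/\eps^2=\|hD^2B-BhD^2\|^2+O(\eps).
\]
The entries of $B$ are Gaussian integers of absolute value $O(\sqrt q)$. The
main term is therefore an integer between $0$ and $Cq$, for an integer $C$
depending only on $n$. By Lemma~\ref{lem:commute}, it is $0$ exactly when
$b=b'$. Thus the polynomial
\[
p_0(W)=\prod_{j=1}^{Cq}\Big(1-\frac{h^2\varphi(W)}{j\eps^2}\Big)
\]
has degree $O(q)$ and satisfies $p_0(M)=[b=b']+O(\eps)$.

\medskip
\textbf{Step 2: the outer sets.}
The subspaces $D^{-1}SD$ and $DSD^{-1}$ of $\g$ intersect trivially. Indeed,
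suppose $B_1=D^2B_2D^{-2}$ with $B_1,B_2\in S$. Taking adjoints gives
$B_1=D^{-2}B_2D^2$, so $B_2$ commutes with $D^4$ and is $0$ by
Lemma~\ref{lem:commute}. By \eqref{eq:real}, there are now complex linear forms
$\ell_1,\dots,\ell_{4d}$ whose values at
\[
D^{-1}A(u)D+DA(v)D^{-1}
\]
are the coordinates of $(u,v)$, for all $u,v\in\R^{2d}$. Let
$P(W)=\prod_{i=1}^{4d}\delta(\ell_i(W))$, which has degree $O(q)$.

\medskip
\textbf{Step 3: the product.}
Set
\[
f_{a,c}(W)=p_0(W)\,P\big((W-x_az_c^{-1})/\eps\big).
\]
At $W=M$, the argument of $P$ is
\[
D^{-1}A(a'-a)D+A(b'-b)+DA(c-c')D^{-1}+O(\eps).
\]
If $b\ne b'$, then the second factor is bounded and the first is $O(\eps)$. If
$b=b'$, then the first factor is $1+O(\eps)$ and the second is
$[a=a',\ c=c']+O(\eps)$. So \eqref{eq:criterion} holds, and
Lemma~\ref{lem:criterion} completes the proof. \qed

\begin{remark}
The statement of \cite[Theorem 3.1]{BCGPU25} also asserts that these sets admit
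the data $f_X,f_Z,p_X,p_Z,p_0$ required by the splitting lemma of that paper. We
have constructed these along the way. The invariant polynomial $p_0$ is in
Step~1. Identifying $\C^d$ with $\R^{2d}$ by real and imaginary parts, take
$f_X(u)=D^{-1}A(u)D$ and $f_Z(v)=DA(v)D^{-1}$, and let $p_X$ and $p_Z$ have
components $\ell_j+i\ell_{d+j}$ and $-(\ell_{2d+j}+i\ell_{3d+j})$ for $1\le j\le
d$. They send $f_X(u)-f_Z(v)$ to $u$ and $v$, respectively, as required.
\end{remark}

\section{Conclusions and open problems}\label{sec:conclusion}

Theorem~\ref{thm:A} shows that the parameters of Theorem~\ref{thm:original} can
be reached, and improved, without using noncommutativity at all. Its sets have
$|X|\,|Y|\,|Z|\le q^{\dim G}$, as one would expect of an abelian construction.
The sets of Theorem~\ref{thm:B} have $|X|\,|Y|\,|Z|\ge q^{5n^2/4-5n/2}$, which
exceeds $q^{\dim G}$ for $n\ge10$ and $q\ge2$. This is where the invariant of
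\cite{BCGPU25} gives a real gain. In both cases the sets are too small for
Corollary~\ref{cor:target} to bound $\omega$. Two questions remain.

\begin{itemize}
\item What is the supremum of the $\gamma$ for which $\U_n$ or $\GL_n(\C)$
contains TPP triples with all three sizes at least $q^{\gamma n^2-O(n)}$ and
border-separating polynomials of degree $O(q)$? It is at least $1/3$ by
Theorem~\ref{thm:A} and at most $1/2$ by Corollary~\ref{cor:target}.

\item Does Theorem~\ref{thm:A} hold in the compact group $\SU_n$ with exact
separating polynomials, that is, without the parameter $\eps$?
\end{itemize}

\appendix

\section{From separating functions to bounds on $\omega$}\label{app}

The results here are from \cite{BCGPU25}, and the first proof is a condensed
form of the arguments there and in \cite[Theorem 4.1]{CU03}. Write $\langle
a,b,c\rangle$ for the tensor $\tr(ABC)$, where $A$, $B$, $C$ have shapes
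$a\times b$, $b\times c$, $c\times a$. We use two standard facts
\cite[Chapters 15 and 20]{BCS97}.
\begin{enumerate}
\item For each $\tau>\omega$ there is a constant $C_\tau$ such that $\langle
a,a,a\rangle$ has rank at most $C_\tau a^\tau$ for all $a$.
\item If $\langle a,b,c\rangle$ is a limit of tensors of rank at most $r$, then
$(abc)^{\omega/3}\le r$ \cite{Bin80}.
\end{enumerate}
Definition~\ref{def:sep} makes sense for arbitrary functions on a group. Exact
separation is the case in which nothing depends on $\eps$.

\begin{theorem}[{\cite[Theorems 2.2 and 2.6]{BCGPU25}}]\label{thm:framework}
Let $X,Y,Z$ be finite sets of elements (or families) in a group that satisfy the
TPP, and let $R$ be a finite set of complex representations $\rho$, of finite
dimensions $d_\rho$. Suppose there are (border-)separating functions that are
linear combinations of the matrix entries of these representations. Then
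\[
(|X|\,|Y|\,|Z|)^{\omega/3}\le\sum_{\rho\in R}d_\rho^{\,\omega}.
\]
\end{theorem}

\begin{proof}
Write $f_{x,z}(g)=\sum_\rho\tr(\rho(g)F^\rho_{x,z})$ for suitable matrices
$F^\rho_{x,z}$. By the TPP and separation,
$f_{x,z}(x'y^{-1}y'z'^{-1})=[x=x',\ y=y',\ z=z']+O(\eps)$. Multiplying by
$A[x',y]\,B[y',z']\,C[z,x]$ and summing over all six indices gives
\[
\sum_{\rho\in R}\tr(A_\rho B_\rho C_\rho)=\tr(ABC)+O(\eps),
\]
where $A_\rho=\sum A[x,y]\rho(xy^{-1})$, $B_\rho=\sum B[y,z]\rho(yz^{-1})$, and
$C_\rho=\sum C[z,x]F^\rho_{x,z}$. Thus $\langle|X|,|Y|,|Z|\rangle$ is a limit of
tensors obtained by linear substitutions from $T=\bigoplus_\rho\langle
d_\rho,d_\rho,d_\rho\rangle$, and the same holds for $N$th tensor powers.
Expanding $T^{\otimes N}$ as a direct sum of square matrix multiplications and
applying the two facts, we obtain
\[
(|X|\,|Y|\,|Z|)^{N\omega/3}\le C_\tau\Big(\sum_{\rho\in R}d_\rho^{\,\tau}\Big)^N.
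\]
Take $N$th roots, let $N\to\infty$, and then let $\tau\to\omega$.
\end{proof}

\begin{corollary}[{cf.\ \cite[Corollary 2.8]{BCGPU25}}]\label{cor:target}
If $X,Y,Z$ in $\GL_n(\C)$ satisfy the TPP and have (border-)separating
polynomials of degree at most $s$, then
\[
(|X|\,|Y|\,|Z|)^{\omega/3}\le(s+1)^{n+\omega\binom n2}.
\]
In particular, sets of size at least $q^{n^2/2-o_n(n)}$ with degree at most
$q^{1+o_q(1)}$ would imply $\omega=2$.
\end{corollary}

\begin{proof}
The polynomials of degree at most $s$ are spanned by the matrix entries of the
irreducible representations $V_\lambda$, where
$\lambda_1\ge\dots\ge\lambda_n\ge0$ and $\sum_i\lambda_i\le s$, and Weyl's
formula gives
\[
\dim V_\lambda=\prod_{i<j}\Big(1+\frac{\lambda_i-\lambda_j}{j-i}\Big)\le(s+1)^{\binom n2}
\]
(see \cite[Lectures 6 and 15]{FH91}). There are at most $(s+1)^n$ such
$\lambda$, so Theorem~\ref{thm:framework} gives the inequality. If the sizes are
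at least $q^{n^2/2-g(n)}$ and $s\le q^{1+o(1)}$, then letting $q\to\infty$ gives
$\omega\,(n/2-g(n))\le n$. When $g(n)=o(n)$, letting $n\to\infty$ gives
$\omega\le2$.
\end{proof}

\end{document}
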